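# Zero-Variance Flows for Non-Equilibrium Importance Sampling in Finite Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-equilibrium importance sampling (NEIS) estimates a normalization constant by integrating along the flowlines of a velocity field. Cao and Vanden-Eijnden showed that the gradient of a solution of Poisson's equation gives zero variance, provided that the domain is a torus, the solution is a Morse function, and the flowlines are followed for infinite time. We remove all three restrictions. On any connected domain, and for any smooth positive densities, a solution with no flux through the boundary or at infinity gives zero variance. After a change of speed along its flowlines, it does so on a prescribed finite time window. We also construct smooth fields with zero variance in finite time, for arbitrary smooth positive densities on the torus and on $\mathbb R^d$, $d\ge2$. Counterexamples show that on $\mathbb R^d$ such fields cannot in general be globally Lipschitz, and that the restriction on $d$ is needed.

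## 1. Introduction

Let $\Omega$ be the torus $\mathbb T^d$ or a connected open subset of $\mathbb R^d$, and let $U_1$ be a smooth potential on $\Omega$. We are concerned with the normalization constant
$$\mathcal Z_1=\int_\Omega e^{-U_1(x)}\,dx<\infty .$$
NEIS, introduced by Rotskoff and Vanden-Eijnden [2], draws points from a base density $\rho_0$, moves them with a time-independent velocity field $b$, and returns a weighted integral over each flowline. The estimator is unbiased for every $b$, so the question is how small its variance can be.

Cao and Vanden-Eijnden [1, Proposition 3.1] proved that the variance vanishes for $b=\nabla V$, where $V$ solves a Poisson equation. They need $\Omega$ to be a torus, $V$ to be a Morse function, and the time window to be all of $\mathbb R$. They expect the first two conditions to be technical. For the finite-time estimator, which is the one they implement, they argue heuristically that the variance can be made small, and remark that exact results may not be available [1, Appendix B.4]. Our **main contributions** are:

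- We remove the Morse condition and extend the result to bounded domains, to $\mathbb R^d$ with no assumption on the tails, and, for suitable weights in the Poisson equation, to every connected open set (Proposition 3.1 and Theorem 3.2(i)).
- We show that the same flowlines, traversed at a suitable speed, give exactly zero variance on any window $[0,T]$. The speed is continuous in the compact case and measurable in general (Theorem 3.2(ii), (iii)).
- We construct $C^\infty$ fields with zero variance in finite time. On the torus every window is allowed. On $\mathbb R^d$ the window $[0,T]$ is allowed for all $d\ge2$, and every window for $d=3$ and $d\ge5$ (Theorem 4.1).
- We identify obstructions on noncompact domains (Proposition 4.2).

### Related works

A discrete-time version of NEIS is studied in [3]. Closest to our infinite-time result is the recent work of Lee et al. [4], which uses a flux balance to show that Coulomb fields and other currents on $\mathbb R^d$ carry a smooth density onto a singular target of codimension at least two; see also [5]. These arguments, like ours, are related to the decomposition of a flux into paths [6]. They do not treat the finite-time estimator.

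De Nitti and Fernández-Real [7] realize transport maps as time-one maps of possibly irregular autonomous fields. NEIS instead involves a time average of pushforwards. Such averages approximate the target asymptotically in MixFlows [8], whereas here they can equal it exactly.

Our proofs borrow several classical ideas. The equation for the speed has the form of a fluid model of a processor-sharing queue [9]. The smooth fields are built with Moser's deformation argument [10] and with conjugations of circle actions in the spirit of Anosov–Katok [11] and Fathi–Herman [12]. We also use a smoothing operator of the type introduced by de Rham [13].

### Notations

Throughout, $U_0,U_1\in C^\infty(\Omega)$ and $\rho_k=e^{-U_k}/\mathcal Z_k$, with $\mathcal Z_0=1$. We put $g=\rho_0-\rho_1$, and write $\phi_\#f$ for the pushforward of a signed density $f$. As in [1], $\mathfrak B$ is the class of smooth fields on $\overline\Omega$ with bounded gradient that are tangent to the boundary. A *sequence of cutoffs* is a sequence in $C_c^\infty(\Omega,[0,1])$ converging pointwise to $1$.

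## 2. The NEIS estimators

Let $X_t$ be the flow of $b$, let $\mathcal J_t$ be its Jacobian, and put $\mathcal F_t^{(k)}(x)=e^{-U_k(X_t(x))}\mathcal J_t(x)$. The estimators of [1] are
$$\mathcal A_{t_-,t_+}(x)=\int_{t_-}^{t_+}\frac{\mathcal F^{(1)}_t(x)}{\int_{t-t_+}^{t-t_-}\mathcal F^{(0)}_s(x)\,ds}\,dt,\qquad \mathcal A(x)=\lim_{t_\pm\to\pm\infty}\mathcal A_{t_-,t_+}(x).\tag{2.1}$$
A flowline is *complete* if it exists for all $t\in\mathbb R$. Otherwise we set $\mathcal F_t^{(k)}=0$ outside its interval of existence. We use this convention only for windows containing $0$.

With $\bar\rho=\int_{t_-}^{t_+}(X_t)_\#\rho_0\,dt$, the integrand in (2.1) equals $(e^{-U_1}/\bar\rho)(X_t(x))$. Hence $\int\rho_0\,\mathcal A_{t_-,t_+}=\int e^{-U_1}$, on $\Omega$ and on every invariant subset. Zero variance thus means that the estimator equals $\mathcal Z_1$ almost everywhere.

The estimators are preserved when $b$ and both densities are pushed forward by a diffeomorphism. Replacing $b$ by $b/T$ stretches the window by the factor $T$, so in all proofs of existence we take windows of length one.

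**Changes of speed.** Let $j$ be a smooth field with flow $Y_\tau$. For a given $x$, let $I=(\tau^-,\tau^+)$ be the interval of existence, let $K(\tau)$ be the Jacobian of $Y_\tau$ at $x$, and put $r_k(\tau)=\rho_k(Y_\tau x)K(\tau)$. For $b=\alpha j$ with $\alpha>0$ smooth, one has [1, Appendix B.2]
$$X_t(x)=Y_\tau(x),\qquad t=\int_0^\tau\frac{dc}{\alpha(Y_cx)},\qquad \mathcal J_t(x)=\frac{\alpha(X_tx)}{\alpha(x)}K(\tau),\tag{2.2}$$
and therefore
$$\mathcal F_t^{(k)}(x)\,dt=\frac{\mathcal Z_k}{\alpha(x)}\,r_k(\tau)\,d\tau.\tag{2.3}$$
We call $\alpha>0$ a *speed* if it is measurable and continuous along almost every flowline. For a speed, (2.2) defines the flow of $\alpha j$. In a flow box, Lebesgue measure is $K\,d\tau$ times a transversal measure. By Fubini's theorem, $\mathcal J_t$ is therefore still the Jacobian in the change of variables formula, and the estimator remains unbiased.

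**Lemma 2.1 (Periodic flowlines).** *If $X_T(x)=x$, $\mathcal J_T(x)=1$ and $\int_0^Tg(X_tx)\mathcal J_t(x)\,dt=0$, then $\mathcal A_{t_-,t_+}(x)=\mathcal Z_1$ for every window of length $T$.*

*Proof.* Both functions $\mathcal F^{(k)}_t(x)$ are $T$-periodic in $t$, so (2.1) is the ratio of their integrals over one period. ∎

## 3. Optimal NEIS along Poisson flowlines

Let $\mathcal D>0$ be smooth, and consider
$$\nabla\cdot(\mathcal D\nabla V)=\rho_1-\rho_0,\qquad j:=-\mathcal D\nabla V .\tag{3.1}$$
Thus $\nabla\cdot j=g$. We call a smooth solution a *no-flux solution* if $\int_\Omega|j\cdot\nabla\chi_n|\to0$ for some sequence of cutoffs $\chi_n$.

**Proposition 3.1 (No-flux solutions).** *A no-flux solution exists in each of the following cases.*

- *(a) $\Omega=\mathbb T^d$. Every solution qualifies.*
- *(b) $\Omega$ is bounded and smooth, and $\rho_0,\rho_1,\mathcal D$ are smooth and positive on $\overline\Omega$. The Neumann solution qualifies.*
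- *(c) $\Omega=\mathbb R^d$ and $\mathcal D=1$. The Coulomb field $j=\Gamma*g$, with $\Gamma(x)=x/(|S^{d-1}||x|^d)$, qualifies.*
- *(d) $\Omega\subset\mathbb R^d$ is arbitrary and $\int\mathcal D|\nabla\eta_n|^2\to0$ for some sequence of cutoffs $\eta_n$. Such weights $\mathcal D$ exist on every $\Omega$.*

**Theorem 3.2 (Zero variance along Poisson flowlines).** *Let $V$ be a no-flux solution of (3.1), and let $T>0$.*

1. *For every smooth $\alpha>0$, the fields $b=\pm\alpha\nabla V$ satisfy $\mathcal A=\mathcal Z_1$ almost everywhere. For a suitable $\alpha$ they belong to $\mathfrak B$.*
2. *There is a speed $\alpha$ such that almost every flowline of $b=\alpha j$ exists for all $t\ge0$, and almost everywhere*
$$\rho_1=\frac1T\int_0^T(X_t)_\#\rho_0\,dt,\qquad \mathcal A_{0,T}=\mathcal Z_1 .\tag{3.2}$$
3. *In cases (a) and (b), the speed can be taken continuous on $\overline\Omega$, with (3.2) valid at every point. It satisfies $1\le T\alpha\rho_1\le3H^2$, where $H=\sup\max\{\rho_0/\rho_1,\rho_1/\rho_0\}$.*

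We refer to these parts as (i)–(iii). The proofs are in Appendices A and B. By (3.2), a sample of $\rho_0$ that follows the flow for an independent uniform time in $[0,T]$ becomes an exact sample of $\rho_1$.

Some condition at infinity is needed, even for Morse functions. On $\mathbb R^d$, $d\ge2$, take a nonzero $\psi\ge0$ in $C_c^\infty$, and put $V=x_1+\epsilon\psi$ and $\rho_1=\rho_0+\epsilon\Delta\psi$. For $b=\nabla V$ we have $\int(\rho_1-\rho_0)(X_t)\mathcal J_t\,dt=\epsilon\int\Delta\psi\,dx_1+O(\epsilon^2)$. For small $\epsilon$ this is nonzero on an open set, so the variance is positive.

## 4. Smooth optimal flows in finite time

Theorem 3.2 does not assert that the speed is differentiable across flowlines. We obtain smooth fields by using different flowlines, many of them closed.

**Theorem 4.1 (Smooth zero-variance dynamics).** *Let $t_-<t_+$ and $T=t_+-t_-$.*

- *(i) If $\Omega=\mathbb T^d$, there is a nowhere vanishing $b\in\mathfrak B$ with $X_T=\mathrm{id}$ and $\mathcal A_{t_-,t_+}(x)=\mathcal Z_1$ for every $x$.*
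- *(ii) If $\Omega=\mathbb R^d$ with $d\ge2$, there is $b\in C^\infty(\mathbb R^d,\mathbb R^d)$ such that, apart from at most one flowline, all flowlines are complete and $\mathcal A_{0,T}=\mathcal Z_1$ on them.*
- *(iii) If $\Omega=\mathbb R^d$ with $d=3$ or $d\ge5$, there is $b\in C^\infty(\mathbb R^d,\mathbb R^d)$ such that $X_T=\mathrm{id}$ and $\mathcal A_{t_-,t_+}=\mathcal Z_1$ outside a closed null set.*

The proof is in Appendix C. No assumption is made on the tails or on the critical points of the potentials. The next result, proved in Appendix D, explains why the statements on $\mathbb R^d$ differ from the one on the torus.

**Proposition 4.2 (Obstructions).**

- *(i) On $\mathbb R^d$, let $\rho_0$ be the standard Gaussian and $U_1=|x|^4$. No $b\in\mathfrak B$ has zero variance on any finite window.*
- *(ii) Let $\Omega\subset\mathbb R^d$, $t_-<0<t_+$ and $m=\lceil(t_+-t_-)/\min\{-t_-,t_+\}\rceil$. If $\rho_1<\rho_0/m$ outside a compact subset of $\Omega$, then no continuous flow whose flowlines are all complete has zero variance on $[t_-,t_+]$.*
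- *(iii) On $\mathbb R$ there are densities for which no smooth field with almost all flowlines complete has zero variance on $[0,T]$.*

In particular, the exceptional set in Theorem 4.1(iii) cannot be removed, and Theorem 3.2(iii) fails for two-sided windows on bounded domains.

## 5. Conclusion and outlook

The finite-time NEIS estimator can be made exact for arbitrary smooth positive densities. On the torus, the finite-time variance minimized in [1] attains the value zero within $\mathfrak B$. As in [1], these are existence results: the optimal fields depend on the normalized target.

We leave three questions about smooth fields open. The first is whether Theorem 4.1(iii) holds for $d=2,4$; adding one independent Gaussian coordinate to both densities avoids these dimensions. The second is whether the exceptional flowline in Theorem 4.1(ii) can be removed. The third is whether that statement extends to domains not diffeomorphic to $\mathbb R^d$.

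## Appendix A. Proof of Proposition 3.1 and Theorem 3.2(i)

### A.1. Proof of Proposition 3.1

In (a), take $\chi_n=1$. In (b), let $\delta$ be the distance to the boundary and take $\chi_n=\eta(n\delta)$, where $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. Since $|j\cdot\nabla\delta|\le C\delta$ near the boundary, $\int|j\cdot\nabla\chi_n|=O(1/n)$.

In (c), $j$ is a smooth gradient field with divergence $g$. Since $\int g=0$,
$$\frac1n\int_{n<|x|<2n}|j|\le\int|g(y)|\,\omega(y/n)\,dy,\qquad \omega(y):=\int_{1<|x|<2}|\Gamma(x-y)-\Gamma(x)|\,dx .$$
The function $\omega$ is bounded and tends to $0$ at the origin. The right side therefore tends to $0$, and the dilations of a fixed cutoff work.

In (d), exhaust $\Omega$ by smooth connected domains $\Omega_1\Subset\Omega_2\Subset\cdots$, and fix $\psi\in C_c^\infty(\Omega_1)$ with integral $1$. Let $V_n$ solve the Neumann problem
$$-\nabla\cdot(\mathcal D\nabla V_n)=g_n:=g-\psi\int_{\Omega_n}g\quad\text{on }\Omega_n,\qquad\int V_n\psi=0 .$$
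Let $\varphi\in C_c^\infty(\Omega_m)$ with $|\varphi|\le1$. For $n>m$, let $u_n$ solve the same problem with source $\varphi-\psi\int\varphi$. The energy identity, the Poincaré inequality on $\Omega_{m+1}$ and interior estimates bound the oscillation of $u_n$ on $\Omega_m$ by a constant $C_m$. By the maximum principle and Hopf's lemma, this bound holds on $\Omega_n$. Hence
$$\Big|\int V_n\varphi\Big|=\Big|\int_{\Omega_n}g_nu_n\Big|\le C_m\|g_n\|_{L^1}.$$
So $V_n$ is bounded in $L^1_{\rm loc}$, and a subsequence converges in $C^\infty_{\rm loc}$ to a solution $V$ of (3.1).

Testing the equation for $V_n$ with its truncation at height $k$, and passing to the limit, gives
$$e_k:=\int_{|V|<k}\mathcal D|\nabla V|^2\le\int|g|\min\{|V|,k\}=o(k).$$
Take $\eta\in C_c^\infty((-1,1),[0,1])$ with $\eta(0)=1$, and put $\chi_k=\eta(V/k)\,\eta_{n(k)}$. Then
$$\int|j\cdot\nabla\chi_k|\le Ce_k/k+\Big(e_k\int\mathcal D|\nabla\eta_{n(k)}|^2\Big)^{1/2},$$
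which tends to $0$ if $n(k)$ grows fast enough. Finally, choose cutoffs $\eta_n$ whose gradients have disjoint, locally finite supports. Then $\mathcal D=\rho_0/(1+\sum_n|\nabla\eta_n|^2)$ is an admissible weight. ∎

### A.2. Proof of Theorem 3.2(i)

Since $\nabla\cdot j=g$, the functions defined before (2.2) satisfy
$$K'=r_0-r_1 .\tag{A.1}$$
We call $x$, or the data $(r_0,r_1,K)$, *balanced* if $r_0$ and $r_1$ are integrable on $I$ and $K$ tends to $0$ at both ends of $I$. In that case $\int r_0=\int r_1$.

**Lemma A.1.** *Almost every $x$ is either balanced or satisfies $j(x)=0$ and $g(x)=0$.*

*Proof.* The derivative of $j$ vanishes almost everywhere on $\{j=0\}$, and hence so does $g$.

Along a nonconstant flowline $V$ is strictly decreasing. So $\{j\ne0\}$ is covered by the flowlines through the hypersurfaces $\Sigma=\{V=c,\ j\ne0\}$ with $c$ rational, and a flowline meets each $\Sigma$ at most once. In the coordinates $(y,\tau)\mapsto Y_\tau(y)$, $y\in\Sigma$, Lebesgue measure is $K\,d\tau\,\nu(dy)$, where $\nu$ is $|j|$ times surface measure. Thus $r_0$ and $r_1$ are integrable for $\nu$-almost every $y$, and by (A.1) $K$ has limits at both ends.

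Put $m(y)=\inf_{\tau\ge0}K(\tau)$, and suppose $m(y)>0$. The forward flowline cannot remain in a compact set, since then $\tau^+=\infty$ and $\int r_0=\infty$. So it leaves the support of $\chi_n$, and
$$\int_I|j\cdot\nabla\chi_n|(Y_\tau y)\,K(\tau)\,d\tau\ge m(y)\chi_n(y).$$
Fatou's lemma and the no-flux condition give $\int m\,d\nu=0$. Hence $K\to0$ at $\tau^+$ for almost every $y$. The same argument applies at $\tau^-$. ∎

For a window containing $[-1,1]$, the inner interval in (2.1) contains $[-1,0]$ or $[0,1]$. At a balanced point, dominated convergence and (2.3) therefore give $\mathcal A=\int\mathcal F^{(1)}/\int\mathcal F^{(0)}=\mathcal Z_1$. Where $j=0$ and $g=0$, we have $\mathcal J_t=1$, and every $\mathcal A_{t_-,t_+}$ equals $\mathcal Z_1$.

To obtain $b\in\mathfrak B$, take a locally finite partition of unity $\varphi_i\in C_c^\infty(\Omega)$. Put $\alpha=\sum\epsilon_i\varphi_i$, where $\epsilon_i>0$ and $\epsilon_i\|\varphi_i\nabla V\|_{C^i}\le2^{-i}$. ∎

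## Appendix B. Proof of Theorem 3.2(ii) and (iii)

### B.1. Clocks

Consider positive continuous functions $r_0,r_1,K$ satisfying (A.1) on an interval $I\ni0$. A *clock* is a function $\sigma\in C^1(I)$ with $\sigma'>0$, $\sigma(0)=0$ and
$$\int_{\tau^-}^\tau q(\tau,c)\,r_0(c)\,dc=K(\tau),\qquad q(\tau,c):=\big(1-\sigma(\tau)+\sigma(c)\big)_+ .\tag{B.1}$$
Let $(\ell(\tau),\tau)$ be the interval on which $q(\tau,\cdot)>0$, and put $N(\tau)=\int_{\ell(\tau)}^\tau r_0$. This is finite, by (B.1) at an earlier time. Differentiating (B.1) gives
$$\sigma'N=r_1 .\tag{B.2}$$
Suppose that $\alpha(Y_\tau x)=1/\sigma'(\tau)$ and $\sigma(\tau^+)=\infty$. By (2.3), equation (B.2) then reads
$$\mathcal F^{(1)}_t(x)=\mathcal Z_1\int_{t-1}^t\mathcal F^{(0)}_s(x)\,ds\qquad(t\ge0).$$
This gives both identities in (3.2) at $x$. It therefore suffices to construct clocks.

### B.2. Balanced data

**Lemma B.1.** *Balanced data have exactly one clock, and $\sigma(\tau^+)=\infty$.*

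*Proof.* **Step 1: existence.** Rescale the data so that $\int r_k=1$. Put $G_k(\tau)=\int_{\tau^-}^\tau r_k$, so that $G_0-G_1=K$. Then $G=G_0\circ G_1^{-1}$ is an increasing homeomorphism of $[0,1]$. On $(0,1)$ it is $C^1$ and satisfies $G(a)>a$. We look for a nondecreasing solution of
$$u(t)=\int_{t-1}^tG(u(s))\,ds,\qquad u(0)=\tfrac12 .\tag{B.3}$$

For small $\epsilon>0$, set $u_\epsilon=\epsilon$ on $(-\infty,0)$ and $u_\epsilon(0)=G(\epsilon)$. Solve $u_\epsilon'(t)=G(u_\epsilon(t))-G(u_\epsilon(t-1))$ on successive unit intervals. The integral equation then holds for $t\ge0$. As long as $u_\epsilon$ has been increasing, its derivative is positive, so it keeps increasing. By the integral equation it never reaches $1$. Its limit is a fixed point of $G$, and hence equals $1$.

Translate $u_\epsilon$ so that it equals $1/2$ at $0$. It is $1$-Lipschitz apart from one jump of size $G(\epsilon)-\epsilon$, and it satisfies (B.3) on $\mathbb R$ up to an error of that size. As $\epsilon\to0$, a subsequence converges locally uniformly to a solution $u$.

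Any nondecreasing solution of (B.3) is $C^1$, and its limits at $\mp\infty$ are the fixed points $0$ and $1$. If $u(t)=1$, then $u=1$ on $[t-1,t]$ and by induction everywhere, which is impossible. If $u'(t)=0$, then $u$ is constant on $[t-1,t]$, so $G(u(t))=u(t)$ and $u(t)=0$. Thus $u$ is a diffeomorphism from an interval $(t_0,\infty)$, $t_0\ge-\infty$, onto $(0,1)$. For $\sigma=u^{-1}\circ G_1$, Fubini's theorem gives
$$\int_{\tau^-}^\tau(1-q)\,r_0\,dc=\int_0^1G\big(u(\sigma(\tau)-t)\big)\,dt=G_1(\tau).$$
This is (B.1), so $\sigma-\sigma(0)$ is a clock.

**Step 2: uniqueness.** For two clocks $\sigma$ and $\tilde\sigma$, equation (B.1) gives
$$E(\tau):=\int_{\tau^-}^\tau(q-\tilde q)_+\,r_0=\int_{\tau^-}^\tau(\tilde q-q)_+\,r_0\le K(\tau).$$
Fix $\tau$. By symmetry we may assume $\sigma'(\tau)\ge\tilde\sigma'(\tau)$. Let $\Delta$ and $\tilde\Delta$ be the increments of the clocks over $[\tau,\tau+h]$. For $c\le\tau$, the quantity $(q-\tilde q)_+$ grows by at most $(\tilde\Delta-\Delta)_+=o(h)$. The range $\tau<c<\tau+h$ contributes $O(h^2)$.

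So the continuous function $E$ has nonpositive upper right derivative everywhere, and is nonincreasing. Since $K\to0$ at $\tau^-$, we get $E=0$. Hence $q=\tilde q$ and $\sigma=\tilde\sigma$. ∎

*Proof of Theorem 3.2(ii).* At a balanced point $x$ with clock $\sigma_x$, put $\alpha(x)=1/\sigma_x'(0)$. Elsewhere put $\alpha=1$. Moving $x$ along its flowline translates the data and multiplies them by a constant. By uniqueness, $\alpha(Y_\tau x)=1/\sigma_x'(\tau)$.

The nondecreasing solution of (B.3) is unique, so by compactness it depends continuously on $G\in C[0,1]$, in the topology of $C^1_{\rm loc}$. Since $G$ depends measurably on $x$, so does $\alpha$. By Section B.1, (3.2) holds at balanced points. It is immediate where $j=0$ and $g=0$. Lemma A.1 completes the proof. ∎

### B.3. Compact manifolds

We need a linear estimate. Write $\|\zeta\|_\epsilon=\sup_{\tau\le0}e^{\epsilon\tau}|\zeta(\tau)|$.

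**Lemma B.2.** *Let $0<l<L$ and $C^{-1}\mathbf 1_{\{0<\tau-c<l\}}\le a(\tau,c)\le C\,\mathbf 1_{\{0<\tau-c<L\}}$, and put*
$$\mathcal L\zeta(\tau)=\int a(\tau,c)\big(\zeta(\tau)-\zeta(c)\big)\,dc.$$
*For small $\epsilon>0$, every continuous $\zeta$ with $\zeta(0)=0$ and $\|\zeta\|_\epsilon<\infty$ satisfies $\|\zeta\|_\epsilon\le C_\epsilon\|\mathcal L\zeta\|_\epsilon$. The constants depend on $a$ only through $l,L,C$.*

*Proof.* Consider the Markov chain with transition density proportional to $a$. Start it in $[\tau-L,\tau]$ and stop it when it enters $(-\infty,\tau-2L]$. It stops in $[\tau-3L,\tau-2L]$, after a bounded expected number of steps. So the initial value of $\zeta$ differs from its expected final value by at most a constant times $\sup_{[\tau-2L,\tau]}|\mathcal L\zeta|$.

With probability bounded below, the chain takes steps of length between $l/4$ and $l/2$ until it reaches $(\tau-2L,\tau-2L+l/2]$. Hence, for every starting point, the law of the final position dominates a fixed multiple of Lebesgue measure on $[\tau-2L-l/2,\tau-2L]$. The oscillation $o(\tau)$ of $\zeta$ on $[\tau-L,\tau]$ therefore satisfies
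$$o(\tau)\le\vartheta\,o(\tau-2L)+C'\sup_{[\tau-2L,\tau]}|\mathcal L\zeta|$$
with $\vartheta<1$. If $\vartheta e^{2\epsilon L}<1$, this bounds $\|o\|_\epsilon$. Summing $o$ over $0,-L,-2L,\dots$ gives the claim. ∎

The first part of the next result gives Theorem 3.2(iii). The second is used in Appendix C.

**Proposition B.3.** *Let $M$ be a compact Riemannian manifold, possibly with boundary, and let $\rho_0,\rho_1$ be smooth and positive on $M$. Let $j$ be a smooth field, tangent to the boundary, with $\nabla\cdot j=\rho_0-\rho_1$.*

- *(i) Every $x$ has exactly one clock $\sigma_x$. The speed $\alpha(x)=1/\sigma_x'(0)$ is continuous, and $1\le\alpha\rho_1\le3H^2$.*
- *(ii) If $M$ has no boundary and no ergodic invariant measure of $j$ has a negative Lyapunov exponent, then $\alpha$ is smooth.*

*Proof.* **Step 1: bounds.** Consider a clock for any data on $\mathbb R$ with $H^{-1}\le r_0/r_1\le H$. For $c<\tau$, equation (B.2) gives $N(\tau)\le N(c)+H\int_c^\tau\sigma'N$. By Gronwall's inequality,
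$$N(\tau)\le N(c)\,e^{H(\sigma(\tau)-\sigma(c))}.$$
If $\sigma(-\infty)$ were finite, then $N(c)=\int_{-\infty}^cr_0$ for very negative $c$. This tends to $0$, which would force $N(\tau)=0$. So $\sigma(-\infty)=-\infty$, and
$$N(\tau)\ge K(\tau)\ge\frac1H\int q\,\sigma'N\,dc\ge\frac{N(\tau)}H\int_0^1(1-t)e^{-Ht}\,dt\ge\frac{N(\tau)}{3H^2}.\tag{B.4}$$
In the last step we bounded the integrand below by $(1-Ht)_+^2$. Since $\sigma'=r_1/N$, this gives the bounds on $\alpha$.

**Step 2: existence.** Suppose that the ratios $r_k/K$ lie between fixed positive constants. By (B.4), so does $\sigma'$, and $l\le\tau-\ell(\tau)\le L$ for fixed $l,L>0$. If such data converge locally uniformly, the Arzelà–Ascoli theorem and (B.1)–(B.2) show that their clocks have a subsequence converging in $C^1_{\rm loc}$ to a clock.

Given $x$, modify the ratios $r_k/K=\rho_k(Y_\tau x)$ outside $[-n,n]$, within fixed positive bounds, so that $(r_0-r_1)/K=\pm1$ near $\mp\infty$. Redefine $K$ by (A.1). The new data are balanced, so they have a clock. Letting $n\to\infty$ gives a clock at $x$.

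**Step 3: uniqueness and continuity.** Put $\hat r=r_0(c)/K(\tau)$. This is a smooth positive function of $(Y_\tau x,c-\tau)$, and (B.1) reads $\int q\hat r\,dc=1$. For any two clocks, with $\zeta=\tilde\sigma-\sigma$,
$$q-\tilde q=\omega(\tau,c)\big(\zeta(\tau)-\zeta(c)\big),\tag{B.5}$$
where $0\le\omega\le1$, $\omega=1$ for $\tau-c<l$, and $\omega=0$ for $\tau-c>L$. If both clocks belong to the same point, Lemma B.2 with $a=\omega\hat r$ shows that the Lipschitz function $\zeta$ is constant on every left half-line. So $\zeta=0$. Continuity of $\alpha$ now follows from the compactness in Step 2. As before, $\alpha(Y_\tau x)=1/\sigma_x'(\tau)$.

**Step 4: the first derivative.** Assume the hypotheses of (ii). For a smooth flow on a compact manifold, the exponential growth rate of the supremum norm of its differential equals the supremum, over ergodic measures, of the largest Lyapunov exponent [14]. We apply this to the reversed flow.

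Let $x$ vary in a coordinate ball. Call a function of $(x,\tau)$, $\tau\le0$, *tame* if for every $\epsilon>0$ its norm $\|\cdot\|_\epsilon$ is bounded uniformly in $x$. Then $\nabla Y_\tau$ is tame. By Duhamel's formula and induction, so are the higher derivatives of $Y_\tau$. Hence all derivatives of $\hat r$ are tame for $0\le\tau-c\le L$. Note that uniformly tame functions that converge locally uniformly also converge in every norm $\|\cdot\|_\epsilon$.

Let $\mathcal L_x$ be the operator with kernel $\hat r\,\mathbf 1_{\{\ell(x,\tau)<c<\tau\}}$. Let $D_h$ denote a difference quotient in a coordinate direction of $x$, and put $\zeta_h=D_h\sigma$. By (B.5),
$$\int\omega_h\hat r\,\big(\zeta_h(\tau)-\zeta_h(c)\big)\,dc=\int q_{x+h}\,D_h\hat r\,dc .$$
By Lemma B.2, $\zeta_h$ is uniformly tame. Consequently $\omega_h$ differs from the indicator of $(\ell,\tau)$ only on an interval whose length is at most $|h|$ times a tame function. It follows that $\mathcal L_x\zeta_h$ converges in every norm $\|\cdot\|_\epsilon$, and by Lemma B.2 so does $\zeta_h$. Thus $\partial_x\sigma$ exists, is tame, and satisfies
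$$\mathcal L_x\,\partial_x\sigma=\int_\ell^\tau q\,\partial_x\hat r\,dc .\tag{B.6}$$
Applying Lemma B.2 to the difference of $\partial_x\sigma$ at two nearby points shows that it is continuous.

**Step 5: higher derivatives.** Suppose that $\sigma$ is $C^n$ in $(x,\tau)$, with $n\ge1$. Then $\ell$ is $C^n$ by the implicit function theorem, and so is $\alpha=\rho_1^{-1}\int_{\ell(x,0)}^0r_0$. The formulas
$$\sigma_x(\tau)=\int_0^\tau\frac{dc}{\alpha(Y_cx)},\qquad\ell(x,\tau)=\tau+\ell(Y_\tau x,0)$$
show that $\partial_\tau\sigma$ is $C^n$, and that the derivatives of $\sigma$ and $\ell$ up to order $n$ are tame.

Differentiating (B.6) $n-1$ times gives $\mathcal L_x\partial_x^n\sigma=E_n$. The integrals and boundary terms in $E_n$ involve only derivatives of $\sigma$ and $\ell$ of order at most $n-1$. So $E_n$ is $C^1$, with tame derivatives. Moreover,
$$\mathcal L_xD_h\partial_x^n\sigma=D_hE_n-(D_h\mathcal L_x)\,\partial_x^n\sigma_{x+h}.$$
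The right side is uniformly tame and converges locally uniformly to a continuous function of $(x,\tau)$. As in Step 4, $\partial_x^{n+1}\sigma$ exists and is continuous. Hence $\sigma$ is $C^{n+1}$, which closes the induction. ∎

## Appendix C. Proof of Theorem 4.1

If $g\equiv0$, take $b=e_1$ on the torus and $b=0$ on $\mathbb R^d$. We now assume $g\not\equiv0$.

### C.1. The torus

Let $v=(1,n,\dots,n^{d-1})$ and $Pf(x)=\int_0^1f(x+tv)\,dt$. The operator $P$ keeps the Fourier modes orthogonal to $v$. The first nonzero entry of such a mode is divisible by $n$. Hence $Pf\to\int f$ in $C^\infty$ as $n\to\infty$, for every smooth $f$. Put
$$W=\nabla\Delta^{-1}g,\qquad\zeta=\frac{PW}{P(g^2)},\qquad e=2\nabla g\cdot\zeta+g\,\nabla\cdot\zeta .$$
Since $W$ has mean zero, we have $P(g^2)>0$ and $|e|<1$ for large $n$. For $0\le s\le1$, set
$$g_s=g-s\,\nabla\cdot(g^2\zeta)=(1-se)g,\qquad w_s=\frac{g\zeta}{1-se}.$$
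Then $\partial_sg_s+\nabla\cdot(g_sw_s)=0$, so the time-one map $\phi$ of $w_s$ satisfies $\phi_\#g=g_1$. Since $\zeta$ is constant along $v$, we have $P(g^2\zeta)=PW$. Therefore $Pg_1=Pg-\nabla\cdot PW=0$.

The field $b=(\nabla\phi)^{-1}v$ has the flow $X_t(x)=\phi^{-1}(\phi(x)+tv)$. Thus $X_1=\mathrm{id}$, and
$$\int_0^1g(X_tx)\mathcal J_t(x)\,dt=\det\nabla\phi(x)\;Pg_1(\phi(x))=0 .$$
Lemma 2.1 gives (i).

### C.2. Prescribing the averages over a circle action

Let $M$ be a closed Riemannian manifold of dimension $d\ge2$. Let $R_t$, $t\in\mathbb R/\mathbb Z$, be an isometric circle action with generator $v$ and a finite, possibly empty, fixed set $F$. Suppose that $\mathbb R^d$ is identified with an open subset of $M$ that contains $F$, meets every orbit, and contains the orbit of almost every point. Densities are now taken with respect to the Riemannian volume, and $Pf=\int_0^1f\circ R_t\,dt$.

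**Lemma C.1.** *Let $\bar g\in C^\infty(M)$ be invariant, positive on $F$, and of integral zero. There are $\lambda>0$ and a diffeomorphism $\phi$ of $\mathbb R^d$ such that $P\phi_\#g=\lambda\bar g$ on every orbit contained in $\mathbb R^d$.*

*Proof.* Let $Z=\{\bar g\le0\}$. Let $C\subset\mathbb R^d\setminus Z$ be a union of small disjoint closed balls centered at the points of $F$.

**Step 1: a smoothing operator.** Choose fields $v_i\in C_c^\infty(\mathbb R^d,\mathbb R^d)$, $i\ge1$, with locally finite supports, that span $\mathbb R^d$ at every point outside the interior $C^\circ$. Choose them together with smooth functions $\theta_i$ such that
$$v_i\cdot\nabla\theta_i=0,\qquad v\cdot\nabla\theta_i>0\quad\text{on }\operatorname{supp}v_i .$$
In a flow box for $v$, it suffices to cut off $d$ independent constant directions, none parallel to $v$, and to take $\theta_i$ linear.

Let $\Phi^i$ be the flow of $v_i$. For a sequence $s=(s_i)$ with $|s_i|\le\delta_i$, put
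$$\Psi^m_s=\cdots\circ\Phi^{m+2}_{s_{m+2}}\circ\Phi^{m+1}_{s_{m+1}} .$$
We choose the $\delta_i>0$ so small that the following hold for all such $s$.

1. The map $\Phi^i_{s_i}$ moves points by at most $2^{-i}$. The products are then locally finite, and are diffeomorphisms.
2. For $m\ge1$, the function $\theta_m\circ(\Psi_s^m)^{-1}$ has positive derivative along $v$ on $\Psi^m_s(\operatorname{supp}v_m)$.
3. For $x\notin C^\circ$, the map $s\mapsto\Psi^0_s(x)$ is a submersion.

The last two properties hold at $s=0$. For one $m$, or for $x$ in one compact annulus, they are open conditions on finitely many $s_i$. By local finiteness, each $\delta_i$ is subject to finitely many constraints, so the choice is possible.

Let the $s_i$ be independent, with smooth densities supported in $(-\delta_i,\delta_i)$ and positive at $0$. Put $\mathcal Sf=\mathbb E(\Psi^0_s)_\#f$. By property 3, for $x\notin C^\circ$ the law of $\Psi_s^0(x)$ has a density $\kappa_x\in C_c^\infty(\mathbb R^d)$. It depends continuously on $x$ in $C^\infty(M)$, and $\kappa_x(x)>0$.

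**Step 2: removing the randomness.** We claim the following. Given finitely many smooth integrable $f$ on $\mathbb R^d$ and $\eta>0$, there is a diffeomorphism $\phi_1$ such that each $P(\phi_1)_\#f-P\mathcal Sf$ agrees almost everywhere with a smooth function on $M$ of supremum norm at most $\eta$.

We shall choose integers $n_m$ and smooth $1$-periodic functions $\psi_m$ with $|\psi_m|\le\delta_m$, and set
$$\phi^m(x)=\Phi^m_{\psi_m(n_m\theta_m(x))}(x).$$
Since $\Phi^m$ preserves $\theta_m$, this is a diffeomorphism. Its Jacobian is that of $\Phi^m_t$, evaluated at $t=\psi_m(n_m\theta_m(x))$. Put $f_0=f$, $f_m=\phi^m_\#f_{m-1}$ and $H_m=P\,\mathbb E(\Psi^m_s)_\#f_m$. Then $H_0=P\mathcal Sf$, and
$$H_m-H_{m-1}=P\,\mathbb E(\Psi_s^m)_\#\big[\Xi(\cdot,n_m\theta_m)\big],$$
where
$$\Xi(\cdot,a)=(\Phi^m_{\psi_m(a)})_\#f_{m-1}-\mathbb E(\Phi^m_{s_m})_\#f_{m-1}.$$
The function $\Xi$ is smooth, periodic in $a$, and supported in $\operatorname{supp}v_m$.

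First choose $\psi_m$ so that its distribution is weakly close to that of $s_m$. This makes $\int_0^1\Xi\,da$, and its contribution to $H_m-H_{m-1}$, as small as we wish in $C^m$.

The pushforward of the remaining part has the form $\tilde\Xi(x,n_m\tilde\theta(x))$, where $\tilde\Xi$ has mean zero in $a$. By property 2, $v\cdot\nabla\tilde\theta>0$ on its support. Each integration by parts along the orbits gains a factor $n_m^{-1}$ and preserves this form. Its average under $P$ therefore tends to $0$ in $C^m(M)$ as $n_m\to\infty$, uniformly in $s$. We can thus arrange inductively that $\|H_m-H_{m-1}\|_{C^m}\le2^{-m}\eta$.

By property 1, $\phi_1=\cdots\circ\phi^2\circ\phi^1$ is a diffeomorphism. Moreover $\mathbb E(\Psi^m_s)_\#f_m\to(\phi_1)_\#f$ in $L^1$. Indeed, the operators involved are $L^1$ contractions, and for large $m$ they agree on any given compactly supported function. This proves the claim.

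**Step 3: concentrating the mass.** Every orbit in $Z$ contains a point $x\in\mathbb R^d\setminus C$, and $P\kappa_x>0$ on that orbit. By compactness, there are finitely many such points $x_i$ with $\sum_iP\kappa_{x_i}>0$ on $Z$.

Since $d\ge2$, we can change coordinates on $\mathbb R^d$ so that the $x_i$ lie on the segment $[1,3]e_1$ and $C$ misses the half-line $\gamma=[1,\infty)e_1$. Let $\mu$ be the law of $(2+\sin a)e_1$ for uniform $a\in[0,2\pi]$. Then $\bar\kappa=\int P\kappa_x\,\mu(dx)$ is nonnegative on $M$ and positive on $Z$.

A nontrivial orbit meets $\mathbb R^d$ in a nonempty, properly embedded curve without boundary, which cannot lie in $\gamma$. So some compact set $Q\subset\mathbb R^d\setminus\gamma$ contains $C$ and meets every orbit. The cone $[0,1]Q$ also misses $\gamma$. Let $O$ be a bounded neighborhood of this cone with $\overline O\cap\gamma=\emptyset$.

After pushing $g$ forward by a translation, we may assume that $g>0$ on an open ball $B$ centered at $0$. Take $\chi\in C_c^\infty(B,[0,1])$ equal to $1$ on a smaller concentric open ball $B'$. Put $g_*=(1-\chi)g$, so that $\int g_*=-m_*<0$. Fix $\lambda>0$ so small that
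$$-m_*\bar\kappa<\lambda\bar g\quad\text{on }M .$$
Let $W(r)=\sup\{\|P\kappa_x\|_{C^k}:x\notin C^\circ,\ |x|\le r,\ k\le r\}$ and $c_0=3+\sup_O|x|$. Choose a radial diffeomorphism $\Lambda$ of $\mathbb R^d$ that grows so slowly that
$$\int W(|\Lambda x|+c_0)\,|g_*(x)|\,dx<\infty .\tag{C.1}$$
For $0<\epsilon\le1$ and $n\ge1$, define
$$\phi_0=E\circ S_n\circ(\epsilon\Lambda),\qquad S_n(x)=x+\psi(nx_d)e_1,\qquad\psi(a)=\frac{a^2(2+\sin a)}{1+a^2}.$$
Here $E$ is a diffeomorphism supported in $O$, chosen so that $\phi_0(B')\supset Q$. It exists because $S_n\circ(\epsilon\Lambda)$ fixes $0$: use the long-time flow of a field that is supported in $O$ and equals $x$ on $[0,1]Q$.

The density $f=(\phi_0)_\#g_*$ vanishes on $C$, so
$$P\mathcal Sf=\int P\kappa_{\phi_0(x)}\,g_*(x)\,dx .$$
Since $|\phi_0(x)|\le|\Lambda x|+c_0$, this integral converges in every $C^k(M)$ by (C.1).

Let $n\to\infty$ and then $\epsilon\to0$. By the Riemann–Lebesgue lemma, the image of any absolutely continuous probability measure under $S_n\circ(\epsilon\Lambda)$ converges weakly to $\mu$. Since $\mu(\overline O)=0$, the same holds for $\phi_0$. The map $x\mapsto P\kappa_x$ is continuous into $C(M)$, and (C.1) controls the tails. Hence $P\mathcal Sf\to-m_*\bar\kappa$ uniformly. We fix $\epsilon$ and $n$ such that $P\mathcal Sf<\lambda\bar g$ on $M$.

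**Step 4: the exact correction.** Take $\beta\ge0$ in $C_c^\infty(\phi_0(B))$, positive on $Q$. Then $\mathcal S\beta$ is continuous, compactly supported and positive on $Q$, so $P\mathcal S\beta>0$ on $M$. Apply Step 2 to $f$ and $\beta$, with $\eta$ small, and put $\phi_2=\phi_1\circ\phi_0$. This has two consequences:

- The function $P(\phi_2)_\#g_*$ has a smooth representative $p$ with $p<\lambda\bar g$.
- We have $P(\phi_1)_\#\beta>0$, so the connected open set $B_2=\phi_2(B)$ meets every orbit.

Choose $e\ge0$ in $C_c^\infty(B_2)$, positive on $\phi_2(\operatorname{supp}\chi)$, with $Pe>0$ on $M$. Put
$$\tilde g=(\phi_2)_\#g_*+e\,\frac{\lambda\bar g-p}{Pe}.$$
Then $P\tilde g=\lambda\bar g$ almost everywhere, and by continuity on every orbit contained in $\mathbb R^d$. In particular $\int\tilde g=0$.

Both $(\phi_2)_\#g$ and $\tilde g$ are positive on $B_2$. Their difference has compact support in $B_2$ and integral zero, so $(\phi_2)_\#g-\tilde g=\nabla\cdot\xi$ for some $\xi\in C_c^\infty(B_2,\mathbb R^d)$. As in [10], the time-one map $\phi_3$ of $\xi/((1-s)(\phi_2)_\#g+s\tilde g)$ sends $(\phi_2)_\#g$ to $\tilde g$. Take $\phi=\phi_3\circ\phi_2$. ∎

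### C.3. Proof of (iii), and of (ii) for odd $d$

For odd $d\ge3$, take $M=S^d$ with the Hopf action, and remove one point. For even $d\ge6$, take $M=S^3\times S^{d-3}$ with the diagonal Hopf action, and remove one point from each factor. In both cases the action is free and the remaining set is diffeomorphic to $\mathbb R^d$. Each orbit loses at most two points, and the orbits that lose a point form a closed null set. For odd $d$ this set is a single orbit.

Apply Lemma C.1 with $\bar g=0$, and let $b$ be the pullback of $v$ by $\phi$. Lemma 2.1 applies on every orbit contained in $\mathbb R^d$.

### C.4. Proof of (ii) for even $d$

Let $M=S^d\subset\mathbb C^{d/2}\times\mathbb R$, with $R_t(z,y)=(e^{2\pi it}z,y)$. Remove a point of the equator $\{y=0\}$. The fixed points are the two poles, and we turn them into sources.

**Step 1: reduction.** Let $u=-\varrho(y)\nabla y$, where $\varrho$ is smooth, vanishes for $|y|\le\frac12$, and has the sign of $y$ elsewhere. At the poles, $\nabla u$ is a positive multiple of the identity. Apply Lemma C.1 with $\bar g=\nabla\cdot u$. After pushing the densities forward by $\phi$ and multiplying $u$ by $\lambda$, we have $Pg=\nabla\cdot u$ off the orbit of the missing point.

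Let $\zeta(y)\in[0,1]$ be smooth, zero near $y=0$, and one for $|y|\ge\frac14$. The functions $\tilde\rho_k=\zeta\rho_k+1-\zeta$ are smooth and positive on $M$. Their difference $\tilde g=\zeta g$ satisfies $P\tilde g=\nabla\cdot u$.

**Step 2: the band $\{|y|\le\frac12\}$.** The field $b_*=(P\tilde\rho_1/\tilde\rho_1)\,v$ preserves $\tilde\rho_1$, and its flow satisfies $X^*_1=\mathrm{id}$. Put $p_k(t)=\tilde\rho_k(X_t^*x)\mathcal J^*_t(x)$ and $m(x)=\int_{-1}^0(1+s)p_0(s)\,ds$. Then
$$m(X^*_tx)\,\mathcal J_t^*(x)=\int_{t-1}^t(1-t+s)\,p_0(s)\,ds .\tag{C.2}$$
On the band $P\tilde g=0$, so the constant $p_1$ equals the mean of the periodic function $p_0$. The derivative of (C.2) is therefore $p_0-p_1$, which means that $\nabla\cdot(mb_*)=\tilde g$ on the band. By (2.2), identity (C.2) also says that the time of $b_*$ is a clock for the field $mb_*$ there.

**Step 3: extension to the caps.** Write $mb_*=a_*v$, and define
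$$a_0=\int_0^1t\,(\tilde g-P\tilde g)\circ R_t\,dt,\qquad j=u+\big(a_0+P(a_*-a_0)\big)v .$$
Integration by parts gives $v\cdot\nabla a_0=\tilde g-P\tilde g$, so $\nabla\cdot j=\tilde g$ on $M$. On the band $a_*-a_0$ is invariant, so $j=mb_*$ there.

Away from the band and the poles, $|y|$ strictly decreases along $j$. Every ergodic measure is therefore carried by a pole or by a periodic orbit in the band. At a pole, $\nabla j$ is a positive multiple of the identity plus a skew matrix, so the Lyapunov exponents are positive. On the band the period $\mathcal T$ is a smooth invariant function. The monodromy $\mathrm{Id}-j\otimes\nabla\mathcal T$ is then unipotent, so the exponents vanish.

By Proposition B.3, applied to $\tilde\rho_0$ and $\tilde\rho_1$, the field $b=\alpha j$ is smooth on $M$. On the invariant caps $\{|y|>\frac12\}$ we have $\tilde\rho_k=\rho_k$, so $\mathcal A_{0,1}=\mathcal Z_1$ there by Section B.1. On the band, uniqueness of clocks gives $b=b_*$. Since $Pg=0$ there, (2.3) and Lemma 2.1 give $\mathcal A_{0,1}=\mathcal Z_1$ for the densities $\rho_k$, except on the orbit of the missing point. All other flowlines are complete in $\mathbb R^d$. ∎

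## Appendix D. Proof of Proposition 4.2

**(i)** For $b\in\mathfrak B$ and bounded $t$, the quantity $1+|X_t(x)|$ is comparable to $1+|x|$, and $\mathcal J_t$ is bounded above and below. Hence $\mathcal A_{t_-,t_+}(x)\le Ce^{C|x|^2-c|x|^4}$, which tends to $0$ at infinity.

**(ii)** Split the window into $m$ intervals of length at most $\min\{-t_-,t_+\}$. For $t$ in one such interval $I$, the inner interval in (2.1) contains $I$. Therefore
$$\mathcal A_{t_-,t_+}(x)\le\sum_I\frac{\int_I\mathcal F^{(1)}}{\int_I\mathcal F^{(0)}}\le m\,\mathcal Z_1\max_{t_-\le t\le t_+}\frac{\rho_1}{\rho_0}(X_tx).$$
The points that visit a given compact set during the window form a compact set. So $\mathcal A_{t_-,t_+}<\mathcal Z_1$ outside a compact subset of $\Omega$.

**(iii)** Given $\rho_0$, define $\rho_1$ by $\int_x^\infty\rho_1=(\int_x^\infty\rho_0)^2$. Take $\mathcal Z_1=T=1$, and suppose that $b$ has zero variance. An incomplete flowline would be an open interval, so all flowlines are complete. By continuity, $\mathcal A_{0,1}\equiv1$. A zero of $b$ would bound an invariant half-line, which by unbiasedness would have equal masses under $\rho_0$ and $\rho_1$. Hence $b$ has no zero.

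Use time as the coordinate on $\mathbb R$. Let $p_k$ be the two densities in this coordinate, and $u_k$ their distribution functions. The function $w(t)=p_1(t)/\int_{t-1}^tp_0$ has integral $1$ over every unit interval. It is therefore periodic, and $w\ge c>0$. Integrating $u_1'(t)=w(t)(u_0(t)-u_0(t-1))$ gives
$$u_1(t)=\int_{t-1}^tw\,u_0\le u_0(t).$$
This forces $b<0$, and hence $u_1=u_0^2$. For any $t_0$, the function $y(t)=\int_{t_0}^tu_0$ is then positive and satisfies $y'\ge\sqrt{cy}$ on $(t_0,t_0+1]$. Thus $y(t_0+1)\ge c/4$. As $t_0\to-\infty$, this contradicts $u_0(-\infty)=0$. ∎
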